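\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\df}{def}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}

\title{Sharp tower-type bounds for unavoidable patterns in words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,q)$ be the least length that forces a word over $q$ letters to contain the Zimin pattern $Z_n$, where $Z_1=x_1$ and $Z_n=Z_{n-1}x_nZ_{n-1}$. Conlon, Fox and Sudakov showed that, for fixed $n\ge3$, this function is obtained by exponentiating $q^{q-o(q)}$ a total of $n-3$ times. We determine the top of this tower asymptotically: there is an absolute constant $\gamma$ such that the top is $(\gamma+o(1))2^qq!$, uniformly over all $n\ge4$. In the remaining case we show that $f(3,q)=(\frac34+\frac98\sqrt e+o(1))2^qq!$, which answers a question of the same authors in the negative.
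\end{abstract}

\section{Introduction}

Many theorems in Ramsey theory come with bounds of tower type. Even when the height of the tower is known, the quantity at its top is usually understood only roughly. Here we study a Ramsey problem on words for which it can be found asymptotically.

A \emph{subword} of a word is a block of consecutive letters. A word \emph{contains} a pattern $P$ if one of its subwords arises from $P$ on replacing each variable by a nonempty word, and it \emph{avoids} $P$, or is \emph{$P$-free}, otherwise. A pattern is \emph{unavoidable} if, over each finite alphabet, only finitely many words avoid it. These patterns were classified by Bean, Ehrenfeucht and McNulty~\cite{BEM} and by Zimin~\cite{Z}. They are exactly the patterns contained in one of the \emph{Zimin words}, given by $Z_1=x_1$ and $Z_n=Z_{n-1}x_nZ_{n-1}$.

The basic quantitative problem is therefore to estimate $f(n,q)$, the least length at which no word over $q$ letters avoids $Z_n$. We have $f(1,q)=1$ and $f(2,q)=2q+1$. Write $\tw_0(x)=x$ and $\tw_{k+1}(x)=2^{\tw_k(x)}$. Upper bounds of tower type were found by Cooper and Rorabaugh~\cite{CR} and by Rytter and Shur~\cite{RS}. The main theorem of Conlon, Fox and Sudakov~\cite{CFS} is a lower bound of the same height. Together, these results say that, for each fixed $n\ge3$,
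\[f(n,q)=\tw_{n-3}\big(q^{q-o(q)}\big).\]
This leaves a factor of $q^{o(q)}$ undetermined at the top, and it requires $q$ to be large in terms of $n$. Our main result reduces the factor to $1+o(1)$ and removes the dependence on $n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $\gamma$, with $3/4<\gamma<3$, such that, for all $n\ge4$,
\[f(n,q)=\tw_{n-3}\big((\gamma+o(1))\,2^qq!\big),\]
where the $o(1)$ term tends to zero as $q\to\infty$, uniformly in $n$. Moreover, the number of $Z_3$-free words over $q$ letters is $2^{(\gamma+o(1))2^qq!}$.
\end{theorem}

Neither of the two arguments in~\cite{CFS} can reach this accuracy. Their random model loses a factor at least exponential in $q$ at the top, while their stepping-up lemma spends two new letters at each level, and one letter already changes $2^qq!$ by a factor of about $2q$. We instead view $Z_3$-free words as paths in a digraph and define $\gamma$ by counting unions of disjoint cycles in this digraph. The main work lies in showing that, with a negligible loss in the count, these cycles can be rearranged into many long paths which may be chosen independently of one another. One application of the local lemma then handles every $n$.

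The case $n=3$ has its own constant. Conlon, Fox and Sudakov proved that $f(3,q)/2^qq!$ lies between $3/4$ and $3\sqrt e$ for $q\ge5$, and asked~\cite[Question 5.1]{CFS} whether it tends to $2\sqrt e\approx3.297$. We show that the limit exists, but is approximately $2.605$.

\begin{theorem}\label{thm:three}
$f(3,q)=\big(\frac34+\frac98\sqrt e+O(1/q)\big)2^qq!$.
\end{theorem}

For two letters, Carayol and G\"oller~\cite{CG} showed that $f(n,2)>\tw_{n-3}(1)$ for $n\ge4$; a tower of height one less was obtained independently in~\cite{CFS}. Since $f$ is nondecreasing in $q$, their bound and our two theorems give
\[f(n,q)=\tw_{n-3}\big(\Theta(2^qq!)\big)\qquad\text{for all $n\ge3$ and $q\ge2$},\]
with absolute implied constants.

We introduce the digraph in Section~\ref{sec:digraph}. In Section~\ref{sec:upper}, we define $\gamma$ and prove the upper bound in Theorem~\ref{thm:main}. Section~\ref{sec:local} reduces the lower bound to finding certain families of paths, which are constructed in Section~\ref{sec:paths}. Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}, which depends only on Section~\ref{sec:digraph}. We end with some open problems. Logarithms and the entropy $H$ are taken to base $2$, and $q$ is always assumed to be large. Walks, paths and cycles in digraphs are directed. We write throughout
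\[N=2^qq!\qquad\text{and}\qquad d_t=2^{t+1}t!,\]
noting that $\sum_{t\ge0}1/d_t=\sqrt e/2<1$.

\section{A digraph of minimal words}\label{sec:digraph}

A \emph{syllable} is a word $a$ or $aa$, where $a$ is a letter. A word is \emph{simple} if it is a concatenation of syllables on distinct letters. The simple words are exactly the $Z_2$-free words. A word is \emph{$2$-minimal} if it contains $Z_2$ but no proper subword does. Thus, a word contains $Z_3$ if and only if it has two occurrences of some $2$-minimal word with at least one letter between them.

As observed by Rytter and Shur~\cite{RS}, the $2$-minimal words are the words $aaa$ and the words $aua$, where $u$ is nonempty, simple and does not use the letter $a$. We call $u$ the \emph{interior} of $aua$, and we say that $aua$ has \emph{type} $t$ if it omits exactly $t$ letters of the alphabet. The set $V_t$ of words of type $t\le q-2$ has size $2^{q-t-1}q!/t!=N/d_t$.

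Let $D$ be the digraph on $\bigcup_{t\le q/4}V_t$ with an edge from $v$ to $v'$ whenever there is a word $a\pi b$, with $a,b$ letters and $\pi$ simple, that has $v$ as a proper prefix and $v'$ as a proper suffix. If $v$ and $v'$ have types $t$ and $t'$ and $\pi$ omits $s$ letters, then
\begin{equation}\label{eq:edge}
\pi=X\beta\mu\alpha Y,\qquad v=aX\beta\mu a,\qquad v'=b\mu\alpha Yb,
\end{equation}
where $\alpha$ and $\beta$ are syllables on $a$ and $b$, the word $X$ has $t'-s$ syllables and $Y$ has $t-s$ syllables. The edge determines $\pi$, which we call its \emph{label}, and we call $(t,s,t')$ its \emph{shape}. Conversely, each simple word omitting $s\le\min(t,t')$ letters labels exactly one edge of shape $(t,s,t')$.

Counting the choices for $\alpha Y$, we see that a vertex of type $t$ is the tail of $2d_t/d_s$ edges of shape $(t,s,t')$. It therefore has between $1$ and $2d_t$ outneighbours of each type, and the same is true of inneighbours. We write $D_T$ for the subgraph induced by the vertices of type at most $T$. Its degrees are bounded in terms of $T$.

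The digraph has many \emph{symmetries}: we may permute the letters and, for any letter $x$, exchange the syllables $x$ and $xx$ in all interiors and labels. The resulting group is transitive on the vertices of each type and on the edges of each shape. In addition, reversing all words preserves types and reverses all edges, exchanging the shapes $(t,s,t')$ and $(t',s,t)$.

Two kinds of subgraph will be useful. First, if a simple word omits $t$ letters, then its $q-t$ rotations by whole syllables label a cycle of edges of shape $(t,t,t)$. We call this cycle a \emph{necklace}. Every edge of shape $(t,t,t)$ is in exactly one necklace. Second, we divide the edges of shape $(t,0,t)$ into \emph{cells} according to $a$, $b$, $\mu$ and the set of letters in $X$. Within a cell, $X\beta$ and $\alpha Y$ may be chosen independently, each in $d_t$ ways, so a cell consists of all edges from $d_t$ tails to $d_t$ heads. Each vertex of $V_t$ is a tail in exactly one cell and a head in exactly one cell.

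The \emph{trace} of a word is the list of all occurrences of $2$-minimal words in it, from left to right. No such occurrence contains another, so it does not matter whether we order them by their first or last letters. The analogous list of minimal copies of $Z_3$, and the loops forced by repetitions in it, were recently used by Gruznov~\cite{Gr} to show that $f(4,2)=18615$.

\begin{lemma}\label{lem:trace}
If two consecutive terms of a trace are vertices of $D$, then they form an edge. Conversely, every walk in $D$ is the trace of a unique word that begins with its first vertex and ends with its last.
\end{lemma}

\begin{proof}
If two consecutive terms span the subword $a\pi b$, then $\pi$ has no $2$-minimal subword and so is simple. This gives the first statement and, since an edge determines its label, the uniqueness in the second. Given a walk, glue the words $a\pi b$ of its edges along their common vertices. Any additional term of the trace would come between two consecutive vertices of the walk. It would then lie inside a label, which is impossible.
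\end{proof}

The word of a walk has no subword $aaa$, so its maximal constant subwords are syllables. By~\eqref{eq:edge}, an edge of shape $(t,s,t')$ moves the start of the interior forward by $t'-s+1$ syllables. Two occurrences of a vertex have disjoint interiors, so, for fixed $T$, every cycle in $D_T$ has length $\Omega(q)$.

\begin{lemma}\label{lem:free}
Let $w$ be a $Z_3$-free word.
\begin{enumerate}
\item Each vertex of $D$ occurs at most twice in $w$. If it occurs twice, then the trace goes exactly once around a necklace between the two occurrences.
\item Discarding the terms that are not vertices of $D$ splits the trace into $O(N/q^2)$ walks, whose words cover all but $O(N/q)$ letters of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two occurrences of $aua\in V_t$ must overlap or be adjacent. Since $u$ does not use $a$, they span $au\alpha ua$ with $\alpha\in\{a,aa\}$. The trace of this word goes once around the necklace of $u\alpha$. Among three occurrences, the first and third would be separated, so the first statement follows.

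Each word $aaa$ occurs at most four times, so we discard at most $4q+2\sum_{t>q/4}N/d_t=O(N/q^2)$ terms. The uncovered letters form $O(N/q^2)$ intervals, and any $2q+1$ consecutive uncovered letters contain a discarded term. This gives the second statement.
\end{proof}

A \emph{packing} in a digraph is the edge set of a possibly empty collection of vertex-disjoint cycles. Both of our lower bounds will use vertices of large type to join the cycles of a packing together.

\begin{lemma}\label{lem:diam}
For $1\le s\le q/4$, the induced subgraph $D[V_s]$ is strongly connected, with diameter $O(q^2)$.
\end{lemma}

\begin{proof}
Picture $aua$ as a circle of $q-s$ seats, with a pointer at a seat holding $a$ and the syllables of $u$ in the following seats. An edge of shape $(s,s,s)$ advances the pointer by one seat and lets us choose the length of the syllable it leaves. An edge of shape $(s,s-1,s)$ advances it by two and lets us replace the letter in the skipped seat by any absent letter. Hence, in $O(q)$ steps, we can put any absent letter in any seat. To reach a given vertex, we give the seats their correct letters one at a time, first removing the required letter from the circle if it is in the wrong seat. A further $O(q)$ steps correct the syllable lengths and the pointer.
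\end{proof}

\begin{lemma}\label{lem:join}
Suppose that $T+2\le q/4$ and that all indegrees and outdegrees in $D_{T+2}$ are at most $\Delta$. Let $\cC$ be a packing in $D_T$ with $\kappa$ cycles, each of which has a colour. Then there is a coloured packing $\cC'$ in $D_{T+2}$ with at most one cycle of each colour such that $|\cC\triangle\cC'|=O(\Delta^2q^4\kappa)$. Every vertex of $D_T$ used by $\cC'$ is used by $\cC$ with the same colour.
\end{lemma}

\begin{proof}
Let $s\in\{T+1,T+2\}$, and let $\tau=O(q^2)$ bound the number of vertices on a shortest path in $D[V_s]$. We begin with a standard averaging argument. Choose a random ordered pair in $V_s$ and a random shortest path between them in $D[V_s]$. By symmetry, the path meets a given set $U\subseteq V_s$ with probability at most $\tau|U|/|V_s|$. Hence, some vertex belongs to at most $2\tau|U|$ ordered pairs for which every shortest path meets $U$. Routing through this vertex, we obtain a set $G_s\subseteq V_s$ with $|V_s\setminus G_s|\le2\tau|U|$ such that any vertex of $G_s$ can be joined to any other, or to itself, by a path in $V_s\setminus U$ with at most $2\tau$ vertices.

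We now merge cycles one pair at a time, always defining $G_s$ with $U$ equal to the set of vertices of $V_s$ used so far. Call a surviving edge $xy$ of $\cC$ \emph{usable} if, for both values of $s$, the set $G_s$ contains an outneighbour of $x$ and an inneighbour of $y$. Suppose that two current cycles of the same colour have usable edges $xy$ and $x'y'$. We merge them by replacing these edges with a path from $x$ to $y'$ through $V_{T+1}$ and a path from $x'$ to $y$ through $V_{T+2}$, each with at most $2\tau$ new vertices.

There are at most $\kappa$ mergers, so $|V_s\setminus G_s|\le4\tau^2\kappa$ throughout. Every vertex has inneighbours and outneighbours of each type, so only $O(\Delta^2\tau^2\kappa)$ surviving edges of $\cC$ are unusable. When no merger is possible, we obtain $\cC'$ by deleting all cycles with no usable edge.
\end{proof}

\section{The upper bound}\label{sec:upper}

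We first define $\gamma$. Let $\pk(G)$ be the number of packings in a loopless digraph $G$. Let $B(G)$ be the bipartite graph with two vertices $v^+,v^-$ and an edge $v^+v^-$ for each vertex $v$ of $G$, and an edge $u^+v^-$ for each edge $uv$ of $G$. The \emph{deficiency} of a matching $M$ in $B(G)$ is $\df(M)=|V(G)|-|M|$.

Call a set $F$ of edges of $G$ \emph{linear} if all its indegrees and outdegrees are at most one. It gives a matching $M_F$, consisting of the edges $u^+v^-$ with $uv\in F$ and the edges $v^+v^-$ with $v$ not incident to $F$. The deficiency of $M_F$ is the number of path components of $F$. In particular, packings correspond to perfect matchings.

The next lemma says that a small deficiency can be repaired cheaply, provided that it is balanced on average. It rests on an inequality of Heilmann and Lieb~\cite{HL}, which Csikv\'ari~\cite{Cs} used for a similar purpose in vertex-transitive graphs. The proof follows the capacity method of Gurvits~\cite{Gu} and of Anari and Oveis Gharan~\cite{AO}.

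\begin{lemma}\label{lem:balance}
Let $M$ be a random matching in $B(G)$ such that, for every $v$, the vertices $v^+$ and $v^-$ are missed with the same probability. Then, for every $z>0$,
\[\log\pk(G)\ge H(M)+\E[\df(M)]\log z-2|V(G)|\log(1+\sqrt z).\]
\end{lemma}

\begin{proof}
Give $v^+$ and $v^-$ nonnegative weights $x_v$ and $y_v$. Let the weight of a matching be the product of the weights of the vertices it misses, and let $W$ be the total weight of all matchings. If every vertex has weight zero, then $W=\pk(G)\ge1$. We show that, one vertex at a time, we can replace $x_v=y_v=0$ by positive numbers with $x_vy_v=z$, while multiplying $W$ by at most $(1+\sqrt z)^2$.

With the other weights fixed, write $W=w_0+w_1x_v+w_2y_v+w_3x_vy_v$, so that $w_0>0$ is the current value. Adding the edge $v^+v^-$ shows that $w_3\le w_0$. We also have $w_1w_2\le w_0w_3$. Indeed, suppose that $M_1$ misses $v^+$ but not $v^-$, while $M_2$ misses $v^-$ but not $v^+$. The path of $M_1\triangle M_2$ starting at $v^+$ enters the opposite side only along edges of $M_2$, so it avoids $v^-$. Exchanging the matchings along this path gives one matching covering both vertices and one missing both. This operation is injective and preserves the number of times each vertex is missed, which proves the inequality.

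As $w_1w_2\le w_0^2$, there is $\lambda>0$ with $\lambda w_1\le w_0$ and $w_2/\lambda\le w_0$. We may then take $x_v=\lambda\sqrt z$ and $y_v=\sqrt z/\lambda$.

At the end, $W\le(1+\sqrt z)^{2|V(G)|}\pk(G)$. On the other hand, if $p_v$ is the probability that $M$ misses $v^+$, then Jensen's inequality gives
\[\log W\ge H(M)+\sum_vp_v(\log x_v+\log y_v)=H(M)+\E[\df(M)]\log z.\qedhere\]
\end{proof}

Let $W_T(z)=\sum_Mz^{\df(M)}$, summed over all matchings in $B(D_T)$. Reversal followed by a suitable symmetry gives an automorphism of $B(D_T)$ exchanging $v^+$ and $v^-$, for any given $v$. We may therefore apply Lemma~\ref{lem:balance} to a matching chosen with probability proportional to $z^{\df(M)}$. Since $D$ has fewer than $N$ vertices, this gives
\begin{equation}\label{eq:compare}
\pk(D_T)\le W_T(z)\le(1+\sqrt z)^{2N}\pk(D_T).
\end{equation}

We also need the following known result~\cite{ACFK,ACH}; see~\cite[Section 2.1]{Cs} for this formulation.

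\begin{lemma}\label{lem:local}
Let $G_1,G_2,\dots$ be graphs of uniformly bounded degree. Suppose that, for each $R$, the isomorphism class of the rooted ball of radius $R$ about a uniformly random vertex of $G_i$ converges in distribution. Then $|V(G_i)|^{-1}\log\sum_M\theta^{|M|}$ converges for each $\theta>0$, where the sum is over all matchings in $G_i$.
\end{lemma}

\begin{lemma}\label{lem:gamma}
For each $T\ge0$, the limit $\gamma_T=\lim_{q\to\infty}N^{-1}\log\pk(D_T)$ exists and is positive. The limit $\gamma=\lim_{T\to\infty}\gamma_T$ also exists, and $3/4<\gamma<3$.
\end{lemma}

\begin{proof}
Fix $T$ and $R$, and let $v$ be a vertex of $D_T$. Let $\nu$ be its interior with $R(T+1)$ syllables removed from each end. By~\eqref{eq:edge}, every vertex within $R$ steps of $v$, ignoring directions, has the syllables of $\nu$ as consecutive syllables of its interior. For large $q$, inserting a new letter between the first two of these syllables is an isomorphism from this ball to the corresponding ball over $q+1$ letters. The ball therefore depends only on the type of $v$. The proportion of vertices of each type does not depend on $q$, so Lemma~\ref{lem:local} applies to $B(D_T)$ and shows that $N^{-1}\log W_T(z)$ converges. Letting $z\to0$ in~\eqref{eq:compare}, we see that $\gamma_T$ exists. It is clearly nondecreasing in $T$.

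There are $N/d_t^2$ cells of type $t$, and choosing a bijection from tails to heads in every cell gives a packing. Thus $\gamma_T\ge\sum_{t\le T}d_t^{-2}\log(d_t!)$, which is positive and exceeds $0.76$ when $T=3$.

For the other bound, put $y_v=1/d_t$ for $v\in V_t$. For such $v$,
\[\sum_{v':\,v\to v'}y_{v'}\le d_t\sum_{0\le s\le t'}\frac2{d_sd_{t'}}=d_t\Big(\frac e4+\sum_{s\ge0}d_s^{-2}\Big)<d_t.\]
Each packing contributes a term $\prod_vy_v$ to the expansion of $\prod_v\big(y_v+\sum_{v':\,v\to v'}y_{v'}\big)$. Hence $\gamma_T\le\sum_{t\ge0}d_t^{-1}\log(1+d_t^2)<2.9$.
\end{proof}

Let $m(q)$ denote the number of $Z_3$-free words over $q$ letters.

\begin{lemma}\label{lem:count}
$m(q)\le2^{(\gamma+o(1))N}$.
\end{lemma}

\begin{proof}
Let $w$ be $Z_3$-free and follow each of the walks given by Lemma~\ref{lem:free}. On reaching the first of two occurrences of a vertex $aua$, jump to the second, and mark the vertex with the syllable $\alpha$ for which the occurrences span $au\alpha ua$. This turns the walks into vertex-disjoint paths, whose edges form a linear set $F$. Each jump skips at least $3q/4$ edges out of at most $2N$, so $O(N/q)$ vertices are marked.

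We can recover $w$ from $F$ together with the marks, the length of $w$, the first vertex and starting position of each walk, and the uncovered letters. By Lemma~\ref{lem:free}, there are $2^{o(N)}$ possibilities for this additional information.

To count the choices for $F$, fix $T\ge1$ and put $\varepsilon_T=\sum_{t>T}4d_t^{-1}\log d_t$. For each vertex of type $t>T$, record its predecessor and successor in $F$, if they exist and have type at most $t$. There are at most $(2(t+1)d_t+1)^2\le d_t^4$ possibilities for each vertex, so at most $2^{\varepsilon_TN}$ in all. This determines the edges of $F$ outside $D_T$. The remaining edges form at most $(\varepsilon_T+o(1))N$ paths, so, for fixed $0<z<1$, they can be chosen in at most $z^{-(\varepsilon_T+o(1))N}W_T(z)$ ways. By~\eqref{eq:compare},
\[\limsup_{q\to\infty}N^{-1}\log m(q)\le\gamma_T+2\log(1+\sqrt z)+\varepsilon_T\big(1+\log(1/z)\big).\]
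Letting $T\to\infty$ and then $z\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
We use the pigeonhole argument of~\cite{CR,RS}. Take $qm(q)+1$ intervals of length $f(3,q)$, separated by single letters. In each, the shortest prefix containing $Z_3$ is a $Z_3$-free word followed by one letter. Two of these prefixes agree, giving a copy of $Z_4$. Since $f(3,q)=O(N)$ by~\cite{CFS},
\begin{equation}\label{eq:four}
f(4,q)\le(f(3,q)+1)(qm(q)+1)\le2^{(\gamma+o(1))N}.
\end{equation}
Comparing whole intervals in the same way gives $f(n+1,q)\le(f(n,q)+1)(q^{f(n,q)}+1)\le q^{3f(n,q)}$. For $q\ge16$, this implies $qf(n+1,q)\le2^{qf(n,q)}$. Hence $f(n,q)\le\tw_{n-4}(qf(4,q))$ for every $n\ge4$, as required.
\end{proof}

\section{Applying the local lemma}\label{sec:local}

The random words in~\cite{CFS} are built by cycling through disjoint sets of letters and writing down a random permutation of each. We work one level higher, cycling through disjoint sets of vertices of $D$ and writing down a random path in each. As in~\cite{CFS} and in an earlier theorem of Beck~\cite{B}, the local lemma then keeps equal intervals exponentially far apart.

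We use the following form of the local lemma (see~\cite{AS}). Suppose that each of finitely many events $A$ is determined by some members of a family of independent variables, and that there are $x_A\in[0,1)$ with $\Pr[A]\le x_A\prod_{A'}(1-x_{A'})$, where $A'$ runs over the other events sharing a variable with $A$. Then, with positive probability, none of the events occurs.

\begin{lemma}\label{lem:lll}
Let $r\ge2$, let $U_1,\dots,U_r$ be disjoint sets of vertices of $D$, and let $\cP_i$ be a nonempty family of paths in $U_i$, with indices taken modulo $r$. Suppose that every path in $\cP_i$ followed by every path in $\cP_{i+1}$ is a walk in $D$. Put
\[Q=\min_i\prod_{j\ne i}|\cP_j|\qquad\text{and}\qquad K=\lfloor Q/(64r^3)\rfloor.\]
If $K\ge2$, then $f(n,q)\ge\tw_{n-4}(K)$ for every $n\ge4$.
\end{lemma}

\begin{proof}
Put $\rho=r-1$ and let $J$ be a positive integer. Choose \emph{blocks} $P_i\in\cP_i$ uniformly and independently for $1\le i\le J$. For $j\ge1$ and $1\le d\le(Q/(64\rho^2))^j$, consider the events that $\rho j$ given consecutive blocks agree with the $\rho j$ blocks starting $d$ places later. Revealing the blocks in order shows that each such event has probability at most $Q^{-j}$, even if the two intervals overlap. We give it the value $x_A=(2/Q)^j$.

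The values of all events involving a given block sum to at most
\[\sum_{j\ge1}2\rho j\,(32\rho^2)^{-j}\le\frac1{8\rho}.\]
An event with parameter $j$ involves at most $2\rho j$ blocks, so the product in the local lemma is at least $(1-1/(8\rho))^{2\rho j}\ge2^{-j}$. We may therefore fix blocks for which none of the events occurs. Let $w$ be the word of the walk $P_1\cdots P_J$.

Split the trace of a subword of $w$ into maximal segments lying in a single $U_i$. All segments other than the first and last are whole blocks, and we say that the subword \emph{encloses} them. Equal subwords enclose equal sequences of blocks.

Let $j_3=1$ and $j_{k+1}=K^{j_k}$. We show by induction that every copy of $Z_k$ in $w$ encloses at least $\rho j_k$ blocks. A copy of $Z_3$ contains two occurrences of some vertex. They lie in different blocks with congruent indices, so at least $\rho$ blocks lie between them. Now consider a copy $xyx$ of $Z_{k+1}$, where $x$ is a copy of $Z_k$. The first $\rho j_k$ blocks enclosed by the two occurrences of $x$ agree. Their starting indices therefore differ by more than $(Q/(64\rho^2))^{j_k}\ge\rho j_{k+1}$, which completes the induction.

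If $J=\rho j_n$, then $w$ encloses too few blocks to contain $Z_n$. Its length is at least $j_n\ge\tw_{n-4}(K)$.
\end{proof}

\section{From packings to paths}\label{sec:paths}

Our aim is now to apply Lemma~\ref{lem:lll} with $Q\ge2^{(\gamma_T-o(1))N}$. Starting from the packings of $D_T$, we first confine every cycle to one of many small classes, then discard the short cycles, and finally join the cycles in each class. In this section $T$ is fixed, and implied constants may depend on it. We will use the fact that a random subset of a set of size $O(N)$ has entropy $o(N)$ if its expected size is $o(N)$.

Let $k=\lceil q^{1/4}\rceil$, and divide the vertices $v$ of $D_T$ into \emph{classes} according to $\lfloor|v|/k\rfloor$, where $|v|$ is the length of $v$ as a word. There are $O(q^{3/4})$ classes. The length of a random vertex of type $t$ is a translate of a binomial variable with parameters $q-t-1$ and $1/2$, so each class has $O(kN/\sqrt q)=o(N)$ vertices. Let $D'$ be obtained from $D_T$ by deleting all edges between different classes.

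\begin{lemma}\label{lem:classes}
$\pk(D')\ge2^{(\gamma_T-o(1))N}$.
\end{lemma}

\begin{proof}
Let $\cC$ be a uniformly random packing in $D_T$, and put $p(e)=\Pr[e\in\cC]$. A \emph{circulation} is a nonnegative function on the edges whose inflow and outflow agree at every vertex. We first find a circulation $\phi$, supported on $D'$, with
\begin{equation}\label{eq:circ}
\phi(e)\le p(e)+O(1/q)\ \text{ for all $e$}\qquad\text{and}\qquad\sum_e|\phi(e)-p(e)|=o(N).
\end{equation}
For $s\le t\le t'\le T$, let $E$ be the set of edges of shape $(t,s,t')$ or $(t',s,t)$. By symmetry and reversal, $p$ is constant on each such set. It is therefore enough to prove~\eqref{eq:circ} with the indicator function $1_E$ in place of $p$.

Take a simple word $\pi$ omitting $s$ letters. Cut it into chunks with alternately $t-s+1$ and $t'-s+1$ syllables, making each of the $O(1)$ leftover syllables a chunk by itself. Repeatedly replace the current word $Au$, where $A$ is its first chunk, by $u\bar A$, where $\bar A$ is the reverse of $A$. To this step we associate the vertex $aua$, where $a$ is the last letter of $A$. By~\eqref{eq:edge}, the vertices of consecutive steps form an edge, labelled by the word between the two steps. Once every chunk has moved twice, we are back at $\pi$.

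We thus have a closed walk in $D_T$ with $\Theta(q)$ edges. All but $O(1)$ of them lie in $E$, and the two shapes occur equally often up to $O(1)$. Each vertex on the walk has length within $2T+1$ of $|\pi|$.

Now choose $\pi$ uniformly at random. The expected number of times the walk uses an edge depends only on its shape. There are $\Theta(N)$ edges of each shape, and equally many of the two shapes in $E$. Multiplying these expectations by a suitable factor $\Theta(N/q)$ therefore gives a circulation equal to $1_E+O(1/q)$ on every edge. The walk stays in one class unless $|\pi|$ is within $2T+1$ of a multiple of $k$. This has probability $O(1/k)$, since the distribution of $|\pi|$ is unimodal with largest probability $O(q^{-1/2})$. Omitting these walks gives a smaller circulation, supported on $D'$, and reduces the total by $O(N/k)$. This proves~\eqref{eq:circ}.

We next construct a random linear set $F$ in $D'$. Put $\eta=q^{-1/2}$ and partition the edges of $D'$ into $\Delta=O(1)$ linear sets. With probability $1-\eta$, form $F$ by keeping each $e\in\cC$ with probability $\min(1,\phi(e)/p(e))$. Otherwise, pick one of the $\Delta$ linear sets uniformly and keep each of its edges with probability
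\[\Delta\eta^{-1}(1-\eta)\max(\phi(e)-p(e),0),\]
which is less than one by~\eqref{eq:circ}. Then $\Pr[e\in F]=(1-\eta)\phi(e)$ for every $e$. As $\phi$ is a circulation, each vertex is as likely to begin a path of $F$ as to end one. Thus $M_F$ satisfies the hypothesis of Lemma~\ref{lem:balance}.

By~\eqref{eq:circ}, $\E|F\triangle\cC|=o(N)$. Hence $H(M_F)\ge H(\cC)-H(F\triangle\cC)\ge(\gamma_T-o(1))N$. Every end of a path of $F$ is incident to an edge of $F\triangle\cC$, so also $\E[\df(M_F)]=o(N)$. The result follows from Lemma~\ref{lem:balance}, since $z$ may be an arbitrarily small constant.
\end{proof}

Lemma~\ref{lem:join} is only useful for packings with few cycles. Call a cycle \emph{short} if it has at most $q^5$ edges. The next lemma holds because the short cycles of a random packing carry very little information.

\begin{lemma}\label{lem:long}
At least $2^{(\gamma_T-o(1))N}$ packings in $D'$ have no short cycle.
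\end{lemma}

\begin{proof}
We begin by cutting $D'$ into pieces of bounded size. Fix $0<\varepsilon<1$ and declare $\lceil\varepsilon q\rceil$ letters to be \emph{special}. The \emph{core} of a vertex is the part of its interior from the first special syllable to the last, and is empty if there is no special syllable. Choose a constant $R=R(T,\varepsilon)$ such that at most $\varepsilon N$ vertices of $D'$ have a core with fewer than $q-R$ syllables. For each core $c$ with at least $q-R$ syllables, the subgraph of $D'$ induced by the vertices with core $c$ is called a \emph{piece}. Since $c$ omits at most $R$ letters, the size of a piece is bounded in terms of $R$.

Let $S$ be the set of edges of $D'$ that lie in no piece. The two ends of the edge~\eqref{eq:edge} have the same core unless one of the at most $2T+2$ syllables of $X\beta$ and $\alpha Y$ is special. Hence $|S|\le C\varepsilon N$, where $C$ depends only on $T$. From now on, implied constants may also depend on $\varepsilon$.

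Since labels are simple, consecutive vertices of a walk inside a piece share the same occurrence of the core in the word of the walk. The first and last vertices therefore overlap in this occurrence and determine the word. That is,
\begin{equation}\label{eq:unique}
\text{a walk inside a piece is determined by its endpoints.}
\end{equation}
In particular, pieces contain no cycles, so a packing meets each piece in disjoint paths, possibly single vertices, which we call \emph{strands}. A piece is \emph{tangled} in a packing if some path of the packing with at most $q^5$ edges meets two different strands of that piece.

\begin{claim}\label{cl:tangled}
In any packing of $D'$, there are $O(N\log q/q)$ tangled pieces.
\end{claim}

\begin{proof}
Every cycle has length $\Omega(q)$. We can therefore choose walks running along the cycles, possibly around them several times, with the following properties: each has between $2q$ and $O(q^5)$ edges, their total length is $O(N)$, and every path of the packing with at most $q^5$ edges appears in one of them with at least $q$ edges to spare at each end. Fix one of these walks and regard its word as a cyclic sequence of $\ell$ syllables. Note that $\ell$ is at most a constant times the length of the walk.

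Call a string of syllables \emph{branching} if it occurs in this sequence with two different successors or with two different predecessors. At most $2\ell(\log\ell)/j$ strings of $j$ syllables are branching. To see this, let $\xi_0,\xi_1,\dots$ be the syllables read from a uniformly random position. By stationarity,
\[jH(\xi_j\mid\xi_0,\dots,\xi_{j-1})\le H(\xi_0,\dots,\xi_j)\le\log\ell.\]
A string with two different successors has one of conditional probability at most $1/2$, so it contributes at least $1/\ell$ to the conditional entropy. Predecessors are handled in the same way.

Suppose that vertices $v$ and $v'$ in different strands of the piece with core $c$ appear on our walk, away from its ends. Consider the shift taking the occurrence of $c$ in $v$ to its occurrence in $v'$. If this shift took every syllable met by $v$ to an equal syllable, then the trace would contain a copy of $v$ sharing its occurrence of $c$ with $v'$. The interior of any term between these two contains the intersection of their interiors and is contained in the union, so that term also has core $c$. This would put $v$ and $v'$ in the same strand.

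There is therefore a mismatch. Taking the first mismatch on one side of $c$, we find that $c$ is a prefix or suffix of a branching string with between $q-R$ and $q$ syllables. There are $O(\ell\log q/q)$ such strings, and each accounts for $O(1)$ pieces. Summing over the walks proves the claim.
\end{proof}

Now let $\cC$ be a uniformly random packing in $D'$. Call $e\in\cC$ \emph{forced} if it belongs to every packing of $D'$ that agrees with $\cC$ on $S$. Call a piece $P$ \emph{bad} if it contains an unforced edge $e$ of a short cycle of $\cC$. We show that a bad piece $P$ is tangled in some packing that differs from $\cC$ only on the edges of $P$.

If the short cycle has two strands in $P$, then $\cC$ itself will do. Otherwise, the cycle consists of a strand from $x$ to $y$ containing $e$ and a return path from $y$ to $x$ with no edge in $P$. Take a packing that agrees with $\cC$ on $S$ and omits $e$. Use its edges in $P$ and those of $\cC$ elsewhere. The result is a packing, since every edge entering or leaving $P$ is in $S$, and it contains the return path. In this packing, $x$ begins a strand and $y$ ends a strand. By~\eqref{eq:unique}, these strands are different, so $P$ is tangled.

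Only $O(1)$ packings agree with any given packing outside $P$. It follows that $\Pr[P\text{ is bad}]=O(\Pr[P\text{ is tangled in }\cC])$. By Claim~\ref{cl:tangled}, the set of unforced edges on short cycles has expected size $o(N)$, and so has entropy $o(N)$. Let $\cC^*$ be obtained from $\cC$ by deleting its short cycles. The forced edges are determined by $\cC\cap S$, so $\cC$ is determined by $\cC^*$, $\cC\cap S$ and the unforced edges on short cycles. By Lemma~\ref{lem:classes},
\[H(\cC^*)\ge H(\cC)-|S|-o(N)\ge(\gamma_T-C\varepsilon-o(1))N.\]
Since $\varepsilon$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:join} to each packing counted in Lemma~\ref{lem:long}, colouring each cycle by its class. As $\kappa\le N/q^5$, only $O(N/q)$ edges change, so each outcome arises from $2^{o(N)}$ packings. Each outcome uses $O(N/q)$ vertices of types $T+1$ and $T+2$, and there are $2^{o(N)}$ ways to choose these vertices and their colours. Fix the most popular choice and add each of these vertices to the class of its colour.

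We obtain disjoint sets $A_i$, each spanning $o(N)$ edges. If $c_i$ is the number of cycles in $D[A_i]$, then
\[\prod_i(1+c_i)\ge2^{(\gamma_T-o(1))N}\qquad\text{and}\qquad\max_ic_i\le2^{o(N)}.\]
Discard the sets with $c_i=0$ and number the others $A_1,\dots,A_r$. Then $r=O(q^{3/4})$ and, since $\gamma_T>0$, we have $r\ge2$.

In each $A_i$, choose an edge $y_ix_i$ lying on at least $c_i/N$ of the cycles. Removing it gives that many paths from $x_i$ to $y_i$. Since $T+2+r\le q/4$, Lemma~\ref{lem:diam} gives a path in $V_{T+2+i}$ from an outneighbour of $y_i$ to an inneighbour of $x_{i+1}$, where $x_{r+1}=x_1$. Append this fixed path to each of our paths to form $\cP_i$.

These families satisfy the hypotheses of Lemma~\ref{lem:lll} with $U_i=A_i\cup V_{T+2+i}$. As $(2N)^r=2^{o(N)}$, we have $K\ge2^{(\gamma_T-o(1))N}$. Hence
\[f(n,q)\ge\tw_{n-3}\big((\gamma_T-o(1))N\big)\]
for all $n\ge4$, with an error term independent of $n$. Letting $T\to\infty$ gives the lower bound. Finally, the case $n=4$ and the first inequality in~\eqref{eq:four} show that $m(q)\ge2^{(\gamma-o(1))N}$, matching Lemma~\ref{lem:count}.
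\end{proof}

\section{Determining $f(3,q)$ asymptotically}\label{sec:three}

The constant in Theorem~\ref{thm:three} comes from a choice between two ways of using a vertex. A vertex of type $t$ that is used once can account for $t+1$ syllables. It may instead be used twice, but only by following a necklace, and then each use accounts for one syllable. So vertices of type $0$ should be used twice, and there is essentially nothing to gain by repeating the others.

To make this precise, let $h=\lfloor q/2\rfloor$. For a vertex $v$ of type $t$ and $0\le j\le t$, let $\lambda_j(v)\in\{1,2\}$ be the length of the $(h-j)$th syllable of its interior, and put $g(v)=\lambda_0(v)+\dots+\lambda_t(v)$. The \emph{gain} of an edge of shape $(t',s,t)$ with head $v$ is
\[\lambda_0(v)+\dots+\lambda_{t-s}(v).\]
This is at most $g(v)$, with equality if $s=0$. By~\eqref{eq:edge}, the gain is the number of letters by which the edge advances the end of the $h$th syllable of the interior. Hence the length of the word of a walk exceeds its total gain by between $0$ and $2q+2$.

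The average of $g$ over $V_t$ is $\frac32(t+1)$, and $\sum_{t\ge0}(t+1)/d_t=\frac34\sqrt e$. Therefore
\[\Lambda:=2\sum_{v\in V_0}g(v)+\sum_{1\le t\le q/4}\ \sum_{v\in V_t}g(v)=\Big(\frac34+\frac98\sqrt e+O(1/q)\Big)N.\]
Theorem~\ref{thm:three} follows from the next two lemmas.

\begin{lemma}
Every $Z_3$-free word has length at most $\Lambda+O(N/q)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:free}, it suffices to bound the total gain of the walks into which the trace splits. We charge the gain of each edge to its head. A vertex $v$ of type $0$ is charged at most $2g(v)$, and a vertex $v$ that occurs only once is charged at most $g(v)$.

A \emph{run} is a maximal segment of the trace that follows a single necklace and goes all the way around it. By Lemma~\ref{lem:free}, two occurrences of a vertex always lie in a common run. Different runs are disjoint. Indeed, they cannot share an edge of the trace, and if the last term of one were the first term of another, that vertex would occur three times. It follows that a run contains every occurrence of every vertex of its necklace. In particular, there are at most $|V_t|/(q-t)$ runs of type $t$.

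Consider a run of type $t\ge1$ with necklace $\Gamma$. The sum $\sum_{v\in\Gamma}\lambda_j(v)$ is the length of a label of $\Gamma$, whatever the value of $j$. With at most one exception, the edges charged to $\Gamma$ have shape $(t,t,t)$. The charge to $\Gamma$ is thus at most
\[2\sum_{v\in\Gamma}\lambda_0(v)+2t+2\le\sum_{v\in\Gamma}g(v)+2t+2.\]
The total gain is therefore at most $\Lambda+\sum_{1\le t\le q/4}(2t+2)|V_t|/(q-t)=\Lambda+O(N/q)$.
\end{proof}

Like the construction in~\cite{CFS}, our lower bound borrows from the theory of de Bruijn sequences, in our case the method of joining cycles.

\begin{lemma}
There is a $Z_3$-free word of length at least $\Lambda-O(N/q)$.
\end{lemma}

\begin{proof}
Let $T=\lceil\log q\rceil$. For $1\le t\le T$, choose a bijection from tails to heads in each cell of type $t$. This gives a packing that covers $V_1\cup\dots\cup V_T$. For $t\ge2$ the choice is arbitrary. For $t=1$, we take the edges whose labels $X\beta\mu\alpha Y$ satisfy $|\alpha|=|X|$ and $|Y|=|\beta|$, and we call these edges \emph{ports}.

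The label of a port uses every letter, so it also labels an edge of a unique necklace of type $0$. We say that the port \emph{serves} this necklace. Among the rotations of a random simple word on all $q$ letters, there are $\lfloor q/4\rfloor$ that label ports independently, each with probability $1/4$. By Chernoff's inequality, all but a $2^{-\Omega(q)}$ proportion of the necklaces of type $0$ are served by at least $q/20$ ports.

Whenever two edges of the packing lie in the same cell but on different cycles, exchange their heads, merging the two cycles. There are initially $O(N/q)$ cycles in $V_1$, so this destroys $O(N/q)$ ports. When the process stops, the vertex set of each cycle in $V_t$ is closed under following edges of shape $(t,0,t)$. In $\lfloor(q-t-1)/(t+1)\rfloor$ such steps, we may freely choose the lengths of at least $q/2$ syllables of the final interior. Hence every cycle has at least $2^{q/2}$ vertices.

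Apply Lemma~\ref{lem:join} with a single colour. Here $\kappa\le2^{-q/2}N$ and $\Delta\le2(T+3)d_{T+2}=2^{o(q)}$, so we obtain one cycle after changing $2^{-\Omega(q)}N$ edges. Delete one edge to get a path $P$. We have lost $O(N/q)$ ports in all, so all but $O(N/q^2)$ necklaces of type $0$ are served by a port on $P$.

Call a necklace of type $0$ \emph{even} if its labels have even length. A vertex $aua\in V_0$ lies on the necklaces of $ua$ and $uaa$ and on no others, so the even necklaces partition $V_0$. For each even necklace served by $P$, choose one port $xy$ on $P$ that serves it. Write the necklace as $v_1\cdots v_q$, where $v_qv_1$ has the same label as $xy$. Then $xv_1$ and $v_qy$ are also edges with this label, so we may replace $xy$ by the walk
\[x\,v_1\cdots v_q\,v_1\cdots v_q\,y.\]

Let $w$ be the word of the resulting walk. By Lemma~\ref{lem:trace}, the only $2$-minimal words repeated in $w$ are the vertices of the inserted necklaces. Each occurs twice, and its first occurrence ends in the syllable where its second begins. Thus $w$ is $Z_3$-free.

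Apart from $O(N/q)$ exceptions, each vertex of $V_0$ is entered twice by an edge with $s=0$. Apart from $2^{-\Omega(q)}N$ exceptions, each vertex of $V_1\cup\dots\cup V_T$ is entered once by such an edge. The types above $T$ contribute $O(N/q)$ to $\Lambda$, so the total gain is at least $\Lambda-O(N/q)$.
\end{proof}

\section{Concluding remarks}

{\bf The value of $\gamma$.}
Unlike the constant in Theorem~\ref{thm:three}, the constant $\gamma$ is given only as a limit, and we have not found a closed form for it. Since $\pk(D_T)$ is the permanent of $I+A$, where $A$ is the adjacency matrix of $D_T$, finer estimates for permanents should narrow the range in Lemma~\ref{lem:gamma}.

\begin{question}
Is there a closed form for $\gamma$?
\end{question}

\noindent{\bf Lower levels of the tower.}
Theorem~\ref{thm:main} gives the asymptotics of $\log f(4,q)$, but not of $f(4,q)$ itself. With Theorem~\ref{thm:three}, it shows that $\log f(4,q)/f(3,q)$ tends to a positive limit. For $n\ge4$, our estimates are too coarse to determine the order of $\log f(n+1,q)/f(n,q)$, and it would be interesting to know whether this ratio stays bounded away from zero.

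\end{document}
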